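\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\begin{document}

\title{Guarding plane triangulations with fewer than $n/3$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the faces of every plane triangulation with $n\ge 12$ vertices can be guarded by at most $30n/91$ edges.
Hence the bound $n/3$ of Everett and Rivera-Campo (Comput Geom 7, 201--203, 1997) is not asymptotically tight, either for triangulations or for triangulated terrains.
\end{abstract}

\section{Introduction}

All graphs in this paper are simple.
A \textit{triangulation} is a plane graph all of whose faces are bounded by $3$-cycles.
In a \textit{near-triangulation}, the outer face may be bounded by a longer cycle.
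For a set $\Gamma$ of edges, let $V(\Gamma)$ be the set of their ends.
We say that $\Gamma$ \textit{guards} a face if some vertex of the face is in $V(\Gamma)$.
Let $g(G)$ be the least number of edges that guard all faces of a plane graph $G$.

This parameter comes from the art gallery problem for polyhedral terrains, in which each guard patrols one edge.
For triangulations, the following two bounds date from 1997.
(The additive constant in the second one is the corrected value; see \cite{JU}.)

\begin{thm}[Everett and Rivera-Campo \cite{ER}]
\label{ERthm}
Every triangulation $G$ with $n$ vertices satisfies $g(G)\le n/3$.
\end{thm}

\begin{thm}[Bose, Shermer, Toussaint and Zhu \cite{BSTZ}]
\label{lower}
For infinitely many $n$, some triangulation $G$ with $n$ vertices satisfies $g(G)\ge\lfloor(4n-8)/13\rfloor$.
\end{thm}

Bose, Kirkpatrick and Li \cite{BKL} obtained Theorem \ref{ERthm} from a $2$-coloring with no monochromatic face, and extended it to plane graphs without $4$-faces.
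In that class the constant $1/3$ is optimal, as disjoint triangles show.
Biniaz, Bose, Ooms and Verdonschot \cite{BBOV} proved the bound $3n/8$ for all plane graphs.
They also suggested that the argument for Theorem \ref{ERthm} does not use all the structure of a triangulation.
Jungeblut and Ueckerdt \cite{JU} pointed out that no infinite family of triangulations is known to need $n/3$ edges, and they solved the problem for one subclass.

\begin{thm}[Jungeblut and Ueckerdt \cite{JU}]
Every stacked triangulation $G$ with $n\ge4$ vertices satisfies $g(G)\le 2n/7$, and the constant $2/7$ is best possible.
\end{thm}

To our knowledge, Theorem \ref{ERthm} has not been improved for general triangulations, so the following question has remained open.

\begin{que}
\label{mainQ}
Is there a constant $c<1/3$ such that $g(G)\le cn$ for every triangulation $G$ with a sufficiently large number $n$ of vertices?
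\end{que}

We answer Question \ref{mainQ} in the affirmative.

\begin{thm}
\label{mainthm}
Every triangulation $G$ with $n\ge12$ vertices satisfies $g(G)\le \frac{30}{91}n$.
\end{thm}

The bound is better when all degrees are even, that is, when $G$ is \textit{Eulerian}.

\begin{thm}
\label{eulerian}
Every Eulerian triangulation $G$ with $n\ge12$ vertices satisfies $g(G)\le \frac{17}{52}n$.
\end{thm}

The graph of a triangulated terrain is a near-triangulation, and only its inner faces have to be guarded.

\begin{cor}
\label{terrain}
The inner faces of a near-triangulation with $n\ge11$ vertices can be guarded by at most $\frac{30}{91}(n+1)$ edges.
\end{cor}

We do not determine the optimal constant.
By Theorems \ref{lower} and \ref{mainthm}, it lies between $4/13\approx0.3077$ and $30/91\approx0.3297$.

Our method shares two ideas with Noguchi's work \cite{No} on triangulations of the projective plane, which is not concerned with guards.
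The first is to study a $2$-coloring with no monochromatic face through its monochromatic edges, which form a perfect matching in the dual graph.
The second is to eliminate a vertex of degree $4$ or $6$ by acting on its alternate neighbors, and to use Euler's formula to find such a reduction.
In \cite{No} the alternate neighbors are identified, whereas here they are covered by guards placed nearby.

\section{Preliminary}

See \cite{BM} for standard terminology and for the theorems of K\"onig and Hall.
We regard triangulations as drawn on the sphere.
A triangulation with at least four vertices is $3$-connected.

\subsection{Weak 2-colorings}

A $2$-coloring of the vertices of a triangulation is \textit{weak} if no face is monochromatic.
Each face then has exactly one monochromatic edge.
The guard sets in the next proof are those of \cite{ER,BKL}.
We combine them with a minimum vertex cover of the monochromatic edges.

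\begin{lem}
\label{partition}
Every triangulation $G$ has a matching $N$ and independent sets $I_1,I_2,I_3$ such that $V(N),I_1,I_2,I_3$ partition $V(G)$ and $|I_1|,|I_2|\ge g(G)$.
\end{lem}

\begin{proof}
Take a proper $4$-coloring of $G$ \cite{AH}, and merge its classes in pairs into $V_1$ and $V_2$.
This is a weak $2$-coloring, and $G[V_1]$ and $G[V_2]$ are bipartite.
For $i=1,2$, let $M_i$ be a maximum matching and $I_i$ a maximum independent set of $G[V_i]$.
By K\"onig's theorem, $|I_i|=|V_i|-|M_i|$.
Add to $M_i$ one edge of $G$ at each unmatched vertex of $V_i$.
The resulting set has $|I_i|$ edges and guards all faces, so $|I_i|\ge g(G)$.

Let $R=V(G)-(I_1\cup I_2)$, a minimum vertex cover of the monochromatic edges.
Let $N$ be a maximal matching of $G[R]$, and put $I_3=R-V(N)$.
\end{proof}

\subsection{Configurations}

A \textit{configuration} of a triangulation $G$ is a pair $(\Gamma,X)$ with $\Gamma\subseteq E(G)$ and $X\subseteq V(G)$ such that
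\begin{itemize}
\item[(C1)] every face has a vertex in $V(\Gamma)\cup X$, and
\item[(C2)] every vertex of $X$ of odd degree has a neighbor in $V(\Gamma)\cup X$.
\end{itemize}
Its \textit{weight} is $w(\Gamma,X)=|\Gamma|+\frac34|X|$.
Adding to $\Gamma$ one edge at each vertex of $X$ shows that
\begin{equation}
\label{gw}
g(G)\le w(\Gamma,X)+\tfrac14|X|.
\end{equation}
A configuration is \textit{optimal} if its weight is minimum and, subject to this, $|X|$ is minimum.
Most of the paper is devoted to the following statement.

\begin{prop}
\label{key}
If $(\Gamma,X)$ is an optimal configuration of a triangulation with $n\ge12$ vertices, then $|X|\le \frac{4}{13}n$.
\end{prop}

For the rest of this section, fix such a triangulation $G$ and an optimal configuration $(\Gamma,X)$.
The vertices of $V(\Gamma)$ are \textit{covered}, those of $X$ are \textit{posts}, and all others are \textit{plain}.
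Note that every covered vertex has a covered neighbor.
An \textit{own face} of a post $x$ is a face that contains $x$ and no covered vertex.

\begin{lem}
\label{basic}
(i) The set $X$ is independent, and every post has an own face. In particular, no post is covered. \\
(ii) If $\Gamma'\supseteq\Gamma$ and $X'\subseteq V(G)-V(\Gamma)$ satisfy (C1), then they satisfy (C2).
\end{lem}

\begin{proof}
(i) Two adjacent posts could be replaced by the edge joining them, which would lower the weight.
So $X$ is independent, and then a post with no own face could be deleted.

(ii) Suppose that $u\in X'$ has no neighbor in $V(\Gamma')\cup X'$.
If $u\in X$, then $u$ has no neighbor in $V(\Gamma)\cup X$, so its degree is even.
If $u\notin X$, then each face at $u$ contains exactly one vertex of $X$.
Thus the neighbors of $u$ lie alternately in $X$ and outside $X$, and again the degree is even.
\end{proof}

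Every face without a covered vertex is an own face of exactly one post.
By Lemma \ref{basic}(ii), when we add edges to $\Gamma$ and replace some posts by uncovered vertices, we need only check (C1) for the own faces of the removed posts.

If $xuv$ is an own face of $x$, we call $uv$ a \textit{link edge} of $x$.
Its ends are plain.
The \textit{apex} of this link edge is the third vertex of the other face containing $uv$; by (C1), it is covered or a post.
Let $L(x)$ be the graph formed by the link edges of $x$.
By (C2), $L(x)$ is either a disjoint union of paths or an even cycle through all neighbors of $x$.

\subsection{Units and reductions}

Two posts $x,x'$ form a \textit{couple} if there is a set $C$ of six uncovered vertices such that $x,x'\in C$, the graph $G[C]$ is connected, and $C$ is partitioned into three pairs, each of which meets every own face of $x$ and of $x'$.
Fix a maximal family of disjoint couples, and fix one such set $C$ and its partition for each of them.

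A \textit{unit} is a couple of this family, or a single post that belongs to none of them.
We write $x$ for the unit $\{x\}$.
The \textit{core} $C(A)$ of a unit $A$ is the fixed set $C$ if $A$ is a couple.
The core of a single post $x$ is the set of vertices that lie on all own faces of $x$.
It has three vertices if $L(x)$ is one edge, two vertices if $L(x)$ is a path with two edges, and one vertex otherwise.
Every core induces a connected graph.
A unit \textit{reaches} the vertices of its core and their neighbors.

We use two operations.
To \textit{release} a unit $A$ at a vertex $c\in C(A)$, remove $A$ from $X$ and, if $A$ is a couple, add to $X$ the vertex paired with $c$.
This decreases $|X|$, and it preserves (C1) provided that $c$ becomes covered.
If $A$ reaches $u$, then to \textit{send} $A$ to $u$, add to $\Gamma$ an edge that covers both $u$ and some $c\in C(A)$, and release $A$ at $c$.
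Sending decreases $|X|$ and increases the weight by at most $1/4$.

\begin{lem}
\label{reduction}
(i) No unit reaches a vertex in the core of another unit. \\
(ii) Let $x$ be a single-post unit, and let $z_1,\ldots,z_k$, where $k\le3$, meet all link edges of $x$.
Then there are no distinct units $A_1,\ldots,A_k$ other than $x$ such that $A_i$ reaches $z_i$ for every $i$. \\
(iii) Let $x$ be a unit with core $\{x\}$.
If the apex $x'$ of one of its link edges is a post, then $x'$ is a unit with core $\{x'\}$.
\end{lem}

\begin{proof}
(i) If $A$ reaches $c\in C(B)$, send $A$ to $c$ and release $B$ at $c$.
The weight drops by at least $1/2$, a contradiction.

(ii) Otherwise, send $A_i$ to $z_i$ for every $i$, and remove $x$ from $X$.
The weight changes by at most $(k-3)/4\le0$ and $|X|$ decreases, a contradiction.

(iii) The edge is also a link edge of $x'$, and by (i) its ends lie in no core.
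But in a unit whose core has at least two vertices, every link edge has an end in the core.
\end{proof}

Part (ii) is the reduction mentioned in the introduction: when $L(x)$ is a $4$-cycle or a $6$-cycle, the $z_i$ can be taken to be alternate neighbors of $x$.

\subsection{Scores}

A vertex outside all cores is \textit{light} if it is plain and is reached by one or two units, and it is \textit{heavy} otherwise.
A light vertex reached by only one unit is \textit{private}.
The \textit{corners} of a unit $A$ are the heavy vertices that it reaches and, if $|C(A)|=1$, also the covered apexes of its link edges.

Let $\ell(A)$ be the number of light vertices reached by $A$, let $\pi(A)$ be the number of these that are private, and let $k(A)$ be the number of corners of $A$.
Put $d(A)=\ell(A)+k(A)$.
By Lemma \ref{reduction}(i), $d(A)$ counts every neighbor of the core.
The \textit{score} of $A$ is
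\begin{equation}
\label{score}
\begin{aligned}
s(A)&=2|C(A)|+\ell(A)+\pi(A)+\max\{0,k(A)-2\}\\
&\ge 2|C(A)|+d(A)+\pi(A)-2 .
\end{aligned}
\end{equation}
We shall see that the scores add up to at most $2n$, and that they average at least $13/2$ per post.

Suppose that two vertices $u,u'$ of $L(x)$, outside the core of the unit $x$, meet all link edges of $x$.
By Lemma \ref{reduction}(ii), either one of them is private, or both are light and are reached by the same second unit $A'$.
In the latter case we call $u$ and $u'$ \textit{twins}.
The path $uxu'$ and a $u$--$u'$ path through $C(A')$ then form a cycle with no covered vertex, which we call a \textit{twin cycle}.

\begin{lem}
\label{types}
Every unit $A$ satisfies $s(A)\ge 6|A|+1$, unless it is a single post $x$ of score $6$ and of one of the following types.
\begin{itemize}
\item[(a)] The core is $\{x,w\}$, $L(x)=vwz$, and $v,z$ are twins.
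Both $x$ and $w$ have degree $4$, and their fourth neighbors are distinct covered vertices.
\item[(b)] The core is $\{x\}$, and $L(x)$ has exactly four vertices.
They are all light and are reached by the same second unit.
\item[(c)] The core is $\{x\}$, $L(x)=v_1v_2v_3v_4v_5$, and $x$ has exactly one further neighbor, which is covered.
One post $x'$ is the apex of all four link edges, and at least one of $v_1,v_5$ is heavy.
\item[(d)] The core is $\{x\}$, and $L(x)$ is a $6$-cycle, split by two vertices $p,q$ into paths $P',P''$ with $|E(P')|\ge|E(P'')|$.
All edges of $P'$ have the same apex $x'$, all edges of $P''$ have the same apex $x''$, and $x',x''$ are distinct posts.
If $|E(P')|\le4$, then $p$ and $q$ are reached only by $x,x',x''$.
\end{itemize}
\end{lem}

\begin{proof}
Case (1) $|C(A)|=3|A|$.
Since $G$ is $3$-connected and $n\ge12$, we have $d(A)\ge3$.
Now (\ref{score}) gives $s(A)\ge6|A|+1$.

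\medskip
Case (2) $C(A)=\{x,w\}$, with $L(x)=vwz$.
The post $x$ has a covered neighbor.
So does $w$, because the apex of $vw$ is not a post by Lemma \ref{reduction}(i).
If $d(A)=3$, then $x$ and $w$ have degree $4$ and the same fourth neighbor, which forces $n=5$.
Hence $d(A)\ge4$ and $s(A)\ge6$.

If $s(A)=6$, then $d(A)=4$ and $\pi(A)=0$, so $v$ and $z$ are twins.
A twin cycle separates the neighbors of $x$ outside $\{v,w,z\}$ from the neighbors of $w$ outside $\{v,x,z\}$.
Thus there is exactly one of each, and (a) holds.

\medskip
Case (3) $C(A)=\{x\}$.
By (\ref{score}), $s(A)\ge\deg(x)$, so we may assume that $\deg(x)\le6$.
Then $L(x)$ is a $4$-cycle, a path with four vertices, two disjoint edges, a path with five vertices, or a $6$-cycle.
In each case, every neighbor of $x$ outside $L(x)$ is covered.

(3-1) $L(x)$ has four vertices, say $v_1,v_2,v_3,v_4$ in this order around $x$.
Each of the pairs $\{v_1,v_3\}$ and $\{v_2,v_4\}$ meets all link edges.
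If both are pairs of twins, then they are reached by the same second unit, by planarity and the disjointness of the cores.
In this case $s(A)\ge6$, and (b) holds if $s(A)=6$.

Suppose that both pairs contain a private vertex.
Then $s(A)\ge\deg(x)+2$, which suffices if $\deg(x)\ge5$.
If $\deg(x)=4$, the apex of a link edge at a private vertex is covered and is not adjacent to $x$.
So $d(A)\ge5$ and $s(A)\ge7$.

By symmetry, we may now assume that $v_1,v_3$ are twins reached by a unit $A'$, and that $v_2$ is private.
If $v_4$ is light, then $s(A)\ge 2+4+1=7$, so let $v_4$ be heavy.
A twin cycle separates $v_2$ from $v_4$.
The apex of a link edge at $v_2$ is a covered corner on the side of $v_2$.
There is also a covered corner on the side of $v_4$.
Indeed, otherwise $v_3v_4$ and $v_4v_1$ are link edges whose apexes are posts of $A'$.
By Lemma \ref{reduction}(iii) these apexes coincide, so $v_4$ has degree $4$ and is light, a contradiction.
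Counting $v_4$ as well, we get $k(A)\ge3$, and $s(A)\ge2+3+1+1=7$.

(3-2) $L(x)=v_1v_2v_3v_4v_5$, and the sixth neighbor of $x$ is a covered vertex $y$.
Then $s(A)\ge6$; assume that equality holds.
By (\ref{score}), no $v_i$ is private, and every apex is a post or $y$.
Hence $v_2,v_4$ are twins, and a twin cycle separates $v_3$ from $y$.
So the apexes of $v_2v_3$ and $v_3v_4$ are posts.
The apex of $v_1v_2$ is not $y$, since otherwise $v_1$ would have degree $3$ and be private.
The same holds for $v_4v_5$.
Thus all four apexes are posts adjacent to $v_2$ or $v_4$, and they coincide by Lemma \ref{reduction}(iii).
The vertices $v_2,v_3,v_4$ are light.
If $v_1$ and $v_5$ were also light, we would have $s(A)\ge7$.
So (c) holds.

(3-3) $L(x)=v_1v_2\cdots v_6v_1$.
Again $s(A)\ge6$, and we assume that equality holds.
Then all six apexes are posts, and each of them is a unit by Lemma \ref{reduction}(iii).

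Suppose that there are at least three distinct apexes.
By Lemma \ref{reduction}(ii), we cannot assign distinct adjacent apexes to $v_1,v_3,v_5$.
By Hall's theorem, the four link edges at some two of these vertices have a common apex.
The same is true for two of $v_2,v_4,v_6$.
These two sets of four edges intersect and are different.
Hence five link edges have a common apex, a contradiction.

A single apex would force $n=8$, so there are exactly two, $x'$ and $x''$.
By planarity, their link edges form two paths $P'$ and $P''$ as in (d).
Suppose that $|E(P')|\le4$ and that a fourth unit reaches $p$.
Of the three alternate vertices of $L(x)$ that include $p$, the other two can be assigned to $x'$ and $x''$, respectively.
This contradicts Lemma \ref{reduction}(ii).
The same argument applies to $q$, and (d) holds.
\end{proof}

We call the exceptional units of Lemma \ref{types} \textit{deficient}.
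The \textit{partner} of a deficient unit is the second unit reaching its light neighbors in types (a) and (b), and it is $x'$ in types (c) and (d).
If $P'$ and $P''$ both have three edges, either apex may be chosen as the partner.

In types (c) and (d), the inner vertices of a path of link edges with a common apex have degree $4$ and are light.
Hence a deficient unit and its partner reach at least $2$, $4$, $3$ and $|E(P')|-1$ common light vertices in types (a), (b), (c) and (d), respectively.
This number is always at least $2$.

\begin{lem}
\label{mutual}
Suppose that a deficient unit $x$ has a deficient partner $x'$.
Then one of them has type (c), the other has type (d) with $|E(P')|=4$, and each is the partner of the other.
\end{lem}

\begin{proof}
Consider a unit of type (c) or (d).
Any other unit that reaches one of its light neighbors is the apex of a path of its link edges, and this path has a heavy end.
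That unit therefore has a one-vertex core and a heavy vertex on a link edge, so it has neither type (a) nor type (b).
This leaves two cases.

\medskip
Case (1) Each of $x,x'$ has type (a) or (b).
They have the same light neighbors, and hence the same type.
In type (a), let their cores be $\{x,w\}$ and $\{x',w'\}$.
Then the pairs $\{x,x'\}$, $\{w,w'\}$, $\{v,z\}$ show that $x$ and $x'$ form a couple.
In type (b), the four common neighbors $v_1,\ldots,v_4$ appear in the same cyclic order around $x$ and $x'$, up to reversal.
Then the pairs $\{x,x'\}$, $\{v_1,v_3\}$, $\{v_2,v_4\}$ show the same.
Both conclusions contradict the maximality of the family of couples.

\medskip
Case (2) Each of $x,x'$ has type (c) or (d).
Their common link edges form a path with $j\ge3$ edges.

Suppose that both have type (c).
Then $L(x)=L(x')=v_1\cdots v_5$, and we may assume that $v_1$ is heavy.
Send a third unit to $v_1$, add the edge $v_3v_4$ to $\Gamma$, and remove $x$ and $x'$ from $X$.
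The weight changes by at most $\frac14+1-\frac32<0$, a contradiction.

Suppose that both have type (d).
If $j=5$, then $pq$ is a sixth common link edge, which is impossible.
If $j\le4$, then only one further unit $x''$ reaches $p$, so $x''$ is the apex of all remaining link edges of $x$ and of $x'$.
The faces at $x$, $x'$ and $x''$ then fill the sphere, and $n=14-j\le11$, a contradiction.

Hence one has type (c) and the other has type (d), and $j=4$.
\end{proof}

Two units as in Lemma \ref{mutual} form a \textit{special pair}.

\section{Proof of the main theorems}

\begin{proof}[Proof of Proposition \ref{key}]
Assign to its partner every deficient unit that is not in a special pair.
By Lemma \ref{mutual}, the partner is not deficient.
For a non-deficient unit $A$, let $t(A)$ be the number of units assigned to $A$.
We first show that, after giving some units additional corners,
\begin{equation}
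\label{need}
s(A)\ge \tfrac{13}{2}|A|+\tfrac12\,t(A)
\end{equation}
holds for every non-deficient unit $A$.

By Lemma \ref{types}, (\ref{need}) holds if $t(A)=0$, and also if $t(A)=|A|=1$.
Different units assigned to $A$ share disjoint sets of light vertices with $A$, so $s(A)\ge2|C(A)|+2t(A)$.
This gives (\ref{need}) in all other cases, except when $C(A)=\{x'\}$ and $t(A)=2$.

In that case, let $x_1$ and $x_2$ be the two assigned units.
It suffices to obtain $s(A)\ge8$, which follows from either $\ell(A)\ge6$ or $d(A)\ge8$.
Assume that $\ell(A)\le5$.
Then neither $x_i$ has type (b), and one of them, say $x_1$, has type (a) or has type (d) with $|E(P')|=3$.
For each $x_i$ we choose four vertices to be counted by $d(A)$.

If $x_i$ has type (c) or (d), choose four vertices on the path of link edges that it shares with $x'$.

If $x_i$ has type (a), let $v,z$ be its twins, and let $y,y'$ be the two covered neighbors of its core.
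The faces at its core form a disk bounded by $vyzy'$.
The path $vx'z$ divides the rest of the sphere into two regions.
We may assume that the region $\Delta$ bounded by $vyzx'$ does not contain the other assigned unit.
We claim that some vertex $u$ in the interior of $\Delta$ is either a neighbor of $x'$ or a covered neighbor of $v$.

Suppose that $x'$ has no neighbor in the interior of $\Delta$.
Then the face of $\Delta$ at the edge $vx'$ is $vx'y$ or $vx'z$.
In the first case $yx'z$ is also a face, and $y$ has no covered neighbor, a contradiction.
In the second case, let $vzu$ be the other face at the edge $vz$.
The vertex $u$ is not a post, since only $x_i$ and $x'$ reach $v$.
So $u$ is covered by (C1).
Moreover $u\ne y$, since otherwise $y$ would again have no covered neighbor.
This proves the claim.
We choose $v,z,y,u$.
We declare $y$, and also $u$ if it is not adjacent to $x'$, to be corners of $A$.
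Both additional corners are covered neighbors of $v$.

The two sets of four chosen vertices are disjoint.
If one of the two units has type (a), then the vertices chosen for the other lie in the closed region bounded by $vy'zx'$, and they differ from $v$ and $z$.
Otherwise $x_1$ has type (d) with $|E(P')|=3$.
A common vertex would be reached by $x_1$, $x_2$ and $x'$, so $x_2$ would be the second apex $x''$ of $x_1$.
But $x''$ could equally be chosen as the partner of $x_1$, so it is not deficient by Lemma \ref{mutual}.
Hence $d(A)\ge8$, and (\ref{need}) is proved.

\medskip
Next, let $B$ be the simple bipartite graph that joins each unit to its corners, including the additional ones.
We show that $B$ is planar.
Contract each core to a point, and keep the edges of $G$ from cores to heavy vertices.
Join a unit to a covered apex by a curve through the two faces at the corresponding link edge.
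Each face is used by at most one such curve.
The link edge that is crossed has two plain ends outside all cores, so it is not otherwise used.
Finally, draw the edges to additional corners along paths $x'vy$ and $x'vu$.
The light vertex $v$ is used in this way by only one unit.
This gives a drawing without crossings.

Consider a special pair, and let $p,q$ be the ends of its common path.
They are corners of exactly three units: the two members of the pair and a third unit $x''$.
Call $p$ and $q$ \textit{poles}.
Different special pairs have no pole in common.
Delete all poles from $B$, and let $k'(A)$ be the degree of $A$ in the resulting graph.
Let $h$ be the number of heavy vertices that are not poles.
A simple bipartite planar graph with $m\ge3$ vertices has at most $2m-4$ edges.
Applying this to the units with $k'(A)\ge3$ and their neighbors, we obtain
\begin{equation}
\label{euler}
\sum_A\max\{0,k'(A)-2\}\le 2h .
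\end{equation}

Give every vertex of $G$ a charge of $2$, and pass the charges to the units as follows.
\begin{itemize}
\item Each core vertex gives its charge to its unit.
\item Each light vertex divides its charge equally among the units that reach it.
\item The heavy vertices other than poles jointly give $\max\{0,k'(A)-2\}$ to each unit $A$, which is possible by (\ref{euler}).
\item The two poles of a special pair together give $3/2$ to the member of type (c), $1/2$ to the member of type (d), and $2$ to $x''$.
\end{itemize}
Deleting the two poles lowers $\max\{0,k(A)-2\}$ by $1$ for the member of type (c), by $0$ for the member of type (d), and by at most $2$ for $x''$.
Therefore every unit receives at least its score, and each member of a special pair receives $13/2$.

Now let each non-deficient unit give $1/2$ to each unit assigned to it.
By (\ref{need}), every unit $A$ ends with at least $\frac{13}{2}|A|$.
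The units partition $X$, so $\frac{13}{2}|X|\le2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Write $g=g(G)$, and let $w$ be the weight of an optimal configuration.
By (\ref{gw}) and Proposition \ref{key},
\begin{equation}
\label{final}
g\le w+\frac{n}{13}.
\end{equation}
Take $N,I_1,I_2,I_3$ from Lemma \ref{partition}, and put $\sigma=|N|$.
Each pair $(N,I_i)$ is a configuration.
Indeed, a face that avoids $V(N)$ has one vertex in each of $I_1,I_2,I_3$.
Also, if a vertex of $I_i$ has no neighbor in $V(N)$, then its neighbors alternate between the other two sets, so its degree is even.

We have $|I_1|+|I_2|+|I_3|=n-2\sigma$ and $|I_3|\le n-2\sigma-2g$.
Using first the smallest of the three sets and then $I_3$, we get
\[
w\le\sigma+\tfrac14(n-2\sigma)
\qquad\text{and}\qquad
w\le\sigma+\tfrac34(n-2\sigma-2g).
\]
Adding these inequalities gives $2w\le n-\frac32g$.
Together with (\ref{final}), this yields $\frac74g\le\frac n2+\frac n{13}$, that is, $g\le\frac{30}{91}n$.
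\end{proof}

\begin{proof}[Proof of Theorem \ref{eulerian}]
An Eulerian triangulation of the sphere is $3$-colorable.
If $I$ is a smallest color class, then $(\emptyset,I)$ is a configuration of weight at most $n/4$.
By (\ref{final}), $g(G)\le\frac n4+\frac n{13}=\frac{17}{52}n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{terrain}]
Add a vertex $r$ in the outer face, join it to all vertices of the outer cycle, and apply Theorem \ref{mainthm}.
Replace each chosen edge $ru$ by an edge of the original graph at $u$.
The original inner faces remain guarded.
\end{proof}

\section{Concluding remarks}

The main remaining problem is to decide whether the constant $4/13$ of Theorem \ref{lower} is the true one.
The same constant appears in Proposition \ref{key}, where a couple accounts for the six vertices of its core and half of a further vertex.
Our argument falls short of $4/13$ because the edges of $\Gamma$ receive no share of the charge.
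A proof that they can always keep a positive share would lower the constant in Theorem \ref{mainthm}.

A similar gap exists for quadrangulations, where $\lfloor(n-2)/4\rfloor$ edges are sometimes necessary and $\lfloor n/3\rfloor$ are sufficient \cite{JU}.
Configurations make sense there as well.
However, an own face then contains a vertex that is not adjacent to its post, so a different analysis would be needed.

\end{document}
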